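\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Can}{2^{\N}}
\newcommand{\U}{\mathcal U}
\newcommand{\Par}{\mathcal T}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Irr}{\operatorname{Irr}}
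\newcommand{\id}{\operatorname{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\qiso}{\mathrel{\cong_{\mathrm q}}}
\newcommand{\nqiso}{\mathrel{\not\cong_{\mathrm q}}}

\title[Dixmier's problem and the continuum hypothesis]
{Dixmier's problem about spectra of $C^*$-algebras\\
and the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dixmier's problem asks whether any two simple separable non-type-I
$C^*$-algebras have isomorphic spectra, each with its quotient Borel
$\sigma$-algebra. Lupini proved that the answer is positive under the
continuum hypothesis and negative in the iterated Sacks model. We give
a short proof of his theorem, which also shows that a positive answer
is equivalent to the continuum hypothesis.

The negative direction is a diagonal argument with a universal Borel
function and involves no forcing. Its analytic input is a Poincar\'e
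inequality for the Bernoulli shift of the free group. The positive
direction matches two towers of Polish spaces of orbit closures.
\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a separable $C^*$-algebra, and let $\Irr(D)$ be the standard
Borel space of its irreducible representations on the spaces $\C^n$
and $\ell^2(\N)$. The spectrum $Q_D$ consists of their unitary
equivalence classes. A set of classes is \emph{measurable} when its
union is Borel in $\Irr(D)$. We write $Q_D\qiso Q_{D'}$ if some
bijection between the two spectra preserves measurability in both
directions. The bijection need not come from a Borel map on
representations. The same terminology applies to the quotient $X/E$
of any Polish space by a Borel equivalence relation.

This paper gives a short proof of Lupini's theorem that ZFC does not
decide whether the non-type-I spectra are all isomorphic. The proof
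shows that the answer depends only on the continuum hypothesis (CH).

\subsection{Dixmier's question}

By Glimm's theorem \cite{Glimm}, $Q_D$ is countably separated exactly
when $D$ is of type I. Dixmier asked in 1967 about the opposite case;
see Elliott \cite{Elliott}, who settled the question for AF algebras,
and Farah \cite[Problem~8]{Farah}. Let $\Phi$ be the statement that
$Q_D\qiso Q_{D'}$ for all simple separable non-type-I algebras $D$
and $D'$.

Let $A=M_{2^\infty}$ be the CAR algebra. Let $\U$ be the simple unital
algebra that Kumjian's construction \cite{Kumjian} produces from
$C^*(\F_\infty)$; its definition is recalled in Section~\ref{sec:fock}.
Lupini \cite{Lupini} proved that CH implies $\Phi$, and that
$Q_{\U}\nqiso Q_A$ in the iterated Sacks model. We know of no other
proof of either statement. He asked whether $\Phi$ implies CH
\cite[Question~20.1]{Lupini}.

\subsection{The measurable formulation: equivalence with CH}

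\begin{introtheorem}\label{intro:main}
The following are equivalent in ZFC.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The continuum hypothesis.
\item $Q_D\qiso Q_{D'}$ for all separable non-type-I algebras $D,D'$.
\item The statement $\Phi$.
\item $Q_{\U}\qiso Q_A$.
\end{enumerate}
\end{introtheorem}

The main theorem of \cite{Lupini} is a special case.

\begin{introcorollary}[Lupini]\label{intro:independence}
CH implies $\Phi$. After the countable-support iteration of Sacks
forcing of length $\omega_2$ over a model of ZFC+GCH, one has
$Q_{\U}\nqiso Q_A$. The theories $\mathrm{ZFC}$, $\mathrm{ZFC}+\Phi$
and $\mathrm{ZFC}+\neg\Phi$ are equiconsistent.
\end{introcorollary}

Indeed, the Sacks model satisfies $2^{\aleph_0}=\aleph_2$
\cite[Theorem~3.3]{BL}, and CH and its negation are each consistent
relative to ZFC by the theorems of G\"odel and Cohen.

The negative half in \cite{Lupini} reflects an isomorphism to an
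intermediate forcing extension, canonizes Borel equivalence relations
on a fork of two Sacks iterations, and then descends Borel codes
through proper forcing. We replace all three steps with a diagonal
argument in ZFC. An isomorphism has a Borel lift on every smooth set.
If CH fails, then $\aleph_2$ of these lifts have the same Borel rank,
so they are sections of a single Borel function. We parametrize all
continuous attempts to assemble such sections into a Borel reduction
that is known not to exist, and for each attempt we select a pair of
points where it fails. A coanalytic set of size $\aleph_2$ then
supplies an attempt that is correct at its own selected pair.

For the positive half we reprove Lupini's theorem on orbit quotients
in its full generality.

\begin{introtheorem}[Lupini]\label{intro:CH}
Assume CH. Let $E$ and $\bar E$ be nonsmooth $F_\sigma$ orbit
equivalence relations of continuous actions of Polish groups on Polish
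spaces $X$ and $\bar X$. Then $X/E\qiso\bar X/\bar E$.
\end{introtheorem}

The original proof builds the isomorphism on growing hyperfinite
subsets. It carries along families of zero--one measures and reserved
copies of $E_0$, and it alternates between the two sides. Here each
side is treated separately, and only its spaces of orbit closures are
recorded. We arrange that each successor step multiplies the
unfinished part of this space by a fixed factor, and that each limit
step is a full inverse limit. Any two such towers are isomorphic.

\subsection{Proof dependencies and sources}

Section~\ref{sec:prelim} states the classical tools. No result of
\cite{Lupini} is assumed in the proof of Theorem~\ref{intro:main}, but
several ideas come from that paper.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{The analytic input.}
Section~\ref{sec:gap} shows that the Bernoulli shift of $\F_2$ does
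not reduce to the CAR spectrum. The use of a measured obstruction and
of square roots of densities is from \cite[Sections~3--6]{Lupini},
where property~(T) and cocycles of intertwiners are needed. Our proof
is modelled on the classical fact that strongly ergodic actions have
no nontrivial hyperfinite quotients \cite{JS}.
Section~\ref{sec:fock} proves directly the case of Fock induction
\cite[Section~9]{Lupini} that we need.
\item \emph{The positive half.}
Sections~\ref{sec:closures} and~\ref{sec:CH} are independent of the
analytic input. Lemmas~\ref{lem:live}--\ref{lem:GE} are simplified
forms of \cite[Lemmas~13.1--13.3]{Lupini}, and a Schr\"oder--Bernstein
argument over a parameter occurs in \cite[Lemma~14.1]{Lupini}. The new
point is the product structure in Lemma~\ref{lem:product}, which
removes the need to synchronize the two sides.
\item \emph{The negative half.}
Section~\ref{sec:negative} uses only Sections~\ref{sec:prelim}--\ref{sec:fock}.
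The idea of testing an isomorphism on smooth subsets of a product
$\Delta\times R$, with a function space as first factor, is from
\cite[Lemma~15.1]{Lupini}. The diagonal argument is new.
\end{enumerate}
Section~\ref{sec:further} gives two further equivalents of CH.

\section{Classical tools and pure-state presentations}\label{sec:prelim}

We work in ZFC and identify measurable subsets of $X/E$ with invariant
Borel subsets of $X$. The notation $E\le_B F$ means that there is a
Borel \emph{reduction}, that is, a Borel map $f$ with
$xEx'\Leftrightarrow f(x)Ff(x')$. We write $\Delta$ for equality and
$E_0$ for eventual equality on $\Can$. A relation is \emph{smooth} if
it is Borel reducible to $\Delta$.

\subsection{Descriptive set theory}

All spaces in this list are Polish unless stated otherwise.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T:LN} A Borel injection between Borel sets is a Borel
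isomorphism onto a Borel set. A Borel set with countable sections has
Borel projection \cite[15.2, 18.10]{Kechris}.
\item\label{T:unif} If $\nu$ is a Borel probability on $Z$ and every
section $B_t$ of a Borel set $B\subseteq T\times Z$ has positive
measure, then $B$ contains the graph of a Borel map $T\to Z$
\cite[18.7]{Kechris}.
\item\label{T:top} The topology generated by an increasing sequence of
Polish topologies is Polish. A separable metrizable space that is a
continuous open image of a Polish space is Polish
\cite[13.3, 8.19]{Kechris}.
\item\label{T:BK} Let a Polish group act continuously on $X$. Given
countably many invariant Borel sets, there is a finer Polish topology,
with the same Borel sets, in which they are clopen and the action is
still continuous \cite[5.1.6]{BK}.
\item\label{T:Burgess} Let a Polish group act continuously on $Y$. If
countably many invariant Borel sets separate the orbits in an
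invariant Borel set $Y'$, then some Borel subset of $Y'$ meets each of
these orbits exactly once \cite{Burgess}.
\end{enumerate}

We also use the following form of the perfect set theorem.

\begin{lemma}\label{lem:perfect}
Let $H\subseteq\Can\times\Can$ be coanalytic, with first projection of
cardinality at least $\aleph_2$. There are continuous maps
$u,g:\Can\to\Can$ such that $u$ is injective and $(u(z),g(z))\in H$
for all $z$.
\end{lemma}
\begin{proof}
The set $H$ is a union of $\aleph_1$ Borel sets \cite[25.16]{Kechris}.
One of them has uncountable projection, which is analytic and so
contains a Cantor set \cite[29.1]{Kechris}. Over that Cantor set there
is a Baire measurable uniformization \cite[18.1]{Kechris}. It is
continuous on a dense $G_\delta$ subset, hence on a smaller Cantor set.
\end{proof}

\subsection{Pure states}

For separable $D$, the pure states form a Polish space $P(D)$ in the
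weak-star topology \cite[4.3.2]{Pedersen}. Let $E_D$ be unitary
equivalence of their GNS representations. The following is well known;
compare \cite[Proposition~7]{Farah}.

\begin{lemma}\label{lem:pure}
The relation $E_D$ is an $F_\sigma$ orbit relation of a continuous
action of a Polish group, and $P(D)/E_D\qiso Q_D$. If $D$ is not of
type I, then $E_D$ is nonsmooth.
\end{lemma}
\begin{proof}
Let $G$ be the unitary group of $D$, or of its unitization if $D$ has
no unit, with the norm topology. It acts continuously on $P(D)$ by
conjugation. Equivalent pure states lie in one $G$-orbit, and pure
states at distance less than $2$ are equivalent
\cite[3.13.4]{Pedersen}. So $\varphi E_D\psi$ holds if and only if
$\norm{\varphi-u\cdot\psi}\le1$ for some $u$ in a fixed countable dense
subset of $G$. For each $u$ this is a closed condition.

Send an irreducible representation to the state of the first basis
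vector. Send a pure state to its GNS representation, written in the
basis obtained by Gram--Schmidt from a fixed dense sequence of $D$.
Both maps are Borel, and they induce inverse bijections on classes.
The last assertion is Glimm's theorem \cite[Theorem~2]{Glimm}.
\end{proof}

\section{A spectral-gap obstruction for the CAR algebra}\label{sec:gap}

The diagonal argument has to locate, in a Borel way, a pair at which a
given map fails to be a reduction. A measure on pairs will do this.

\begin{definition}
Let $R$ and $F$ be Borel equivalence relations on $Z$ and $Y$. An
\emph{error} of a map $\psi:Z\to Y$ is a pair $(z,w)$ at which the
equivalence $zRw\Leftrightarrow\psi(z)F\psi(w)$ is false. A
\emph{measured obstruction} for $(R,F)$ is a Borel probability on $Z^2$
that gives positive measure to the set of errors of every Borel map
$Z\to Y$.
\end{definition}

Let a group with finite generating set $S$ act on $Z$ by Borel maps
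preserving a probability $\mu$. The action has \emph{spectral gap} if,
for some $\kappa$ and all $\xi\in L^2(Z,\mu)$,
\begin{equation}\label{eq:poincare}
 \iint\norm{\xi(z)-\xi(w)}^2\,d\mu(z)\,d\mu(w)
 \le\kappa\sum_{s\in S}\int\norm{\xi(z)-\xi(sz)}^2\,d\mu(z).
\end{equation}
Summing over coordinates extends this to functions with values in a
finite-dimensional Hilbert space, with the same $\kappa$.

The shift of $\F_2$ on $2^{\F_2}$, with the fair coin measure, has
spectral gap. Indeed, the left side of \eqref{eq:poincare} is
$2\norm{\xi-\int\xi}_2^2$. The functions of mean zero have the Walsh
basis, indexed by the nonempty finite subsets of $\F_2$, and the
torsion-free group $\F_2$ permutes this basis freely. The
representation on these functions is thus a multiple of the regular
one, and \eqref{eq:poincare} follows from nonamenability. We write
$E_\infty$ for the orbit relation of this shift.

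\begin{proposition}\label{prop:gap}
If $R$ is the orbit relation of an action with spectral gap and $\mu$
is nonatomic, then $(R,E_A)$ has a measured obstruction.
\end{proposition}
\begin{proof}
Let $\nu$ be the average of $\mu\times\mu$ and the images of $\mu$
under the maps $z\mapsto(z,sz)$, $s\in S$. Suppose that the errors of
a Borel map $\psi:Z\to P(A)$ are $\nu$-null.

Write $A=\bigotimes_{k\ge1}M_2$, and let $A_{n,m}$ be the product of
the factors $n+1,\dots,m$. Let $d_{n,m}(z,w)$ be the norm of the
restriction of $\psi(z)-\psi(w)$ to $A_{n,m}$. As $m\to\infty$ it
increases to the norm $d_n(z,w)\le2$ of the restriction to the
relative commutant of $A_{0,n}$, and $d_n$ decreases with $n$. Powers'
criterion \cite[Theorem~2.7]{Powers}, applied to pure states, says that
\begin{equation}\label{eq:powers}
 \psi(z)\mathrel{E_A}\psi(w)\quad\Longleftrightarrow\quad
 \lim_n d_n(z,w)=0.
\end{equation}

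Fix $n<m$, and let $\xi(z)$ be the square root of the density matrix
of $\psi(z)$ on $A_{n,m}$. It is a unit vector in the Hilbert--Schmidt
norm, and
\[
 \norm{\xi(z)-\xi(w)}_2^2\le d_{n,m}(z,w)\le2\norm{\xi(z)-\xi(w)}_2 .
\]
The first inequality is that of Powers and St\o rmer
\cite[Lemma~4.1]{PS}. The second is Cauchy--Schwarz, applied to
$x^2-y^2=x(x-y)+(x-y)y$. Combining them with \eqref{eq:poincare} and
letting $m\to\infty$ gives
\[
 \iint d_n(z,w)^2\,d\mu(z)\,d\mu(w)
 \le4\kappa\sum_{s\in S}\int d_n(z,sz)\,d\mu(z).
\]
For almost every $z$ the pairs $(z,sz)$ are not errors, so the right
side tends to $0$ by \eqref{eq:powers} and dominated convergence.
Hence $\psi(z)E_A\psi(w)$ for $(\mu\times\mu)$-almost every $(z,w)$.
But $R$ has countable classes and so is $(\mu\times\mu)$-null. Almost
every pair is therefore an error, a contradiction.
\end{proof}

\section{Pure states of the simple algebra}\label{sec:fock}

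Put $C_\infty=C^*(\F_\infty)$. Fix a faithful unital representation
$\rho$ of $C_\infty$ on a separable Hilbert space $H_0$ whose image
contains no nonzero compact operator. The algebra $\U$ of
\cite[Section~12]{Lupini} is the Toeplitz algebra of the
correspondence $H_0\otimes C_\infty$, with left action given by $\rho$.

Concretely, let
$\mathcal F=\C\Omega\oplus\bigoplus_{n\ge1}H_0^{\otimes n}$ be the Fock
space, and let $e_\Omega$ be the projection onto $\C\Omega$. Let
$\ell_j$ be the left creation operators of an orthonormal basis of
$H_0$. Let $\tilde\rho(c)$ annihilate $\Omega$ and act by $\rho(c)$ on
the first factor of each $H_0^{\otimes n}$. Then $\U$ is the subalgebra
of $\mathcal B(\mathcal F)\otimes_{\min}C_\infty$ generated by
\[
 t_j=\ell_j\otimes1,\qquad
 \iota(c)=e_\Omega\otimes c+\tilde\rho(c)\otimes1
 \quad(c\in C_\infty).
\]
It is separable and unital, and it is simple by
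\cite[Proposition~2.1 and Theorem~2.8]{Kumjian}. Being also
infinite-dimensional, it is not of type I.

\begin{proposition}\label{prop:fock}
The orbit relation of any Borel action of $\F_2$ on a standard Borel
space $Z$ is Borel reducible to $E_{\U}$. In particular
$\Delta\times E_\infty\le_B E_{\U}$.
\end{proposition}
\begin{proof}
Choose Borel sets $B_n$ separating the points of $Z$. Define a
representation $\pi$ of $C_\infty$ on $\ell^2(Z)$ as follows. Two free
generators permute the basis vectors $\delta_z$ according to the given
action, and the others act as the diagonal unitaries $1-2\chi_{B_n}$.
Let $\Pi$ be the restriction of $\id\otimes\pi$ to $\U$. Put
$\xi_z=\Omega\otimes\delta_z$, and let $\omega_z$ be the state of $\U$
given by $\xi_z$.

The map $z\mapsto\omega_z$ is Borel. Indeed, if $c\in C_\infty$ is the
slice of $x\in\U$ by the vector state $\Omega$, then
$\omega_z(x)=\langle\pi(c)\delta_z,\delta_z\rangle$. When $c$ is a
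group element, $\pi(c)\delta_z=\pm\delta_{\gamma z}$ for a fixed
$\gamma\in\F_2$ and a sign that is Borel in $z$. Linear combinations of
group elements are dense in $C_\infty$.

The von Neumann algebra $M=\Pi(\U)''$ contains
$1-\sum_j\Pi(t_jt_j^*)=e_\Omega\otimes1$. Multiplying by
$\Pi(\iota(c))$ shows that it contains $e_\Omega\otimes\pi(c)$, hence
$e_\Omega\otimes\chi_{B_n}$ and $e_\Omega\otimes(1-\chi_{B_n})$.
Taking infima, it contains the rank-one projection $p_z$ onto $\xi_z$
for every $z$. An operator on the cyclic subspace of $\xi_z$ that
commutes with $\Pi(\U)$ must commute with $p_z$. It has the cyclic
vector as an eigenvector, so it is scalar. Thus $\omega_z$ is pure.

If $w=\gamma z$, then $\xi_w=\Pi(\iota(\gamma))\xi_z$, and so
$\omega_wE_{\U}\omega_z$. Conversely, if $\omega_wE_{\U}\omega_z$,
there is a unitary $u\in\U$ such that $\xi_w$ and $\Pi(u)\xi_z$ give the
same state on $\Pi(\U)$, hence on $M$. Evaluation at $p_w$ shows that
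$\Pi(u)\xi_z$ is a multiple of $\xi_w$. Since
$\mathcal F\otimes\ell^2(\F_2z)$ is invariant under $\Pi(\U)$, we get
$w\in\F_2z$.
\end{proof}

\section{Spaces of orbit closures}\label{sec:closures}

In this section a Polish group $G$ acts continuously on a Polish space
$X$, with orbit relation $E=\bigcup_nK_n$. The sets $K_n\subseteq X^2$
are closed, symmetric and increasing. We approximate $X/E$ by Polish
spaces and describe how these change when the topology is refined.

\subsection{Admissible topologies}

Call a topology $\tau$ on $X$ \emph{admissible} if it is Polish,
contains the original one, makes the action continuous, and has a
countable base $(V_i)$ of nonempty sets whose saturations $GV_i$ are
closed. Such a topology has the original Borel sets.

The topology generated by an increasing sequence of admissible
topologies is admissible: it is Polish by \ref{T:top}, and the union of
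the bases is a base. Moreover, the original topology and every
admissible one have an admissible refinement in which countably many
given invariant Borel sets are open. To obtain it, apply \ref{T:BK} to
the given sets, then repeatedly to the saturations of a countable base
of the previous topology, and take the topology generated by the
resulting sequence.

Given an admissible $\tau$ with base $(V_i)$, put
\[
 p(x)=(\chi_{GV_i}(x))_{i\in\N},\qquad T=p(X)\subseteq\Can,
 \qquad X_t=p^{-1}(t).
\]
We call the closed invariant sets $X_t$ the \emph{pieces} of $\tau$.
The set $V_i$ meets $X_t$ exactly when $t(i)=1$, and then it meets
every orbit in $X_t$. So every orbit is dense in its piece, and the
pieces are the orbit closures. The map $p:X\to T$ is continuous, and
it is open because $p(V_i)=\{t\in T:t(i)=1\}$. By \ref{T:top}, $T$ is
Polish. An invariant open set is a union of sets $GV_i$, so it is the
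preimage of an open subset of $T$.

If $\tau\subseteq\tau'$ are admissible, each piece of $\tau'$ lies in
a piece of $\tau$. This defines a continuous surjection $r:T'\to T$
with $r\circ p'=p$. Here and below, decorations on $\tau$ are passed
on to the associated objects.

Call $t\in T$ \emph{terminal} if $X_t$ is a single orbit, and
\emph{live} otherwise. Let $L\subseteq T$ be the set of live points.

\begin{lemma}\label{lem:live}
A point $t$ is live if and only if $K_n\cap X_t^2$ is nowhere dense in
$X_t^2$ for every $n$. The set $L$ is Borel.
\end{lemma}
\begin{proof}
If $X_t$ is one orbit, the closed sets $K_n$ cover $X_t^2$, and one of
them has interior there by Baire's theorem. Conversely, suppose that
$K_n$ contains $U\times U'$, where $U,U'$ are nonempty relatively open
subsets of $X_t$. Then $U$ lies in one orbit, and every orbit in $X_t$
meets $U$. So $t$ is terminal.

It follows that $t$ is live exactly when, for all $n,i,j$ with
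$t(i)=t(j)=1$, there are $k,l$ with $t(k)=t(l)=1$ and
$V_k\times V_l\subseteq(V_i\times V_j)\setminus K_n$. This condition
is Borel in $t$.
\end{proof}

\subsection{Countable limits}

\begin{lemma}\label{lem:limit}
Let $\tau$ be generated by an increasing sequence of admissible
topologies $\tau_n$. The natural map $T\to\varprojlim T_n$,
$t\mapsto(t_n)$, is a Borel isomorphism. A point $t$ is live if and
only if every $t_n$ is live.
\end{lemma}
\begin{proof}
The map is continuous. It is injective because the bases of the
$\tau_n$ together form a base of $\tau$. By \ref{T:LN}, the first
assertion reduces to surjectivity, which is the Mittag-Leffler
argument. Let $(t_n)$ be a compatible sequence, with pieces
$X_0\supseteq X_1\supseteq\cdots$. The set $X_{n+1}$ contains an orbit,
so it is $\tau_n$-dense in $X_n$. Choose complete metrics $d_n$ for
$\tau_n$; by taking partial sums we may assume $d_n\le d_{n+1}$. Choose
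$x_n\in X_n$ recursively with $d_n(x_n,x_{n+1})<2^{-n}$. This sequence
converges in every $\tau_m$, to the same point, and that point lies in
every $X_m$.

If some $t_n$ is terminal, so is $t$. Suppose that $t$ is terminal. By
Lemma~\ref{lem:live} there are $k$ and basic open sets $U,U'$ meeting
$X_t$ with $(U\times U')\cap X_t^2\subseteq K_k$. Take $n$ such that
$U,U'\in\tau_n$, and let $X_n$ be the piece of $t_n$. Since $X_t$ is
$\tau_n$-dense in $X_n$ and $K_k$ is closed, we have
$(U\times U')\cap X_n^2\subseteq K_k$. So $t_n$ is terminal.
\end{proof}

\subsection{Product refinements}

The next lemma is the Glimm--Effros construction
\cite[Theorem~3.4.5]{BK}, carried out in all live pieces at once.

\begin{lemma}\label{lem:GE}
For admissible $\tau$ there is a Borel map $e:L\times\Can\to X$ such
that each $e(t,\cdot)$ takes values in $X_t$ and reduces $E_0$ to $E$.
\end{lemma}
\begin{proof}
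Fix a complete metric for $\tau$ and a countable dense set
$G_0\subseteq G$. Given $t\in L$, we choose basic open sets $U_n$
meeting $X_t$ and elements $\gamma_n\in G_0$. Writing
$g_s=\gamma_0^{s(0)}\cdots\gamma_{n-1}^{s(n-1)}$ for $s\in2^n$, we
require:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\overline{U_{n+1}}\cup\gamma_n\overline{U_{n+1}}\subseteq U_n$;
\item $g_sU_{n+1}$ has diameter at most $2^{-n}$ for $s\in2^{n+1}$;
\item $g_sU_{n+1}\times g_{s'}\gamma_nU_{n+1}$ is disjoint from $K_n$
for $s,s'\in2^n$.
\end{enumerate}
Let $U_0$ be the first basic set meeting $X_t$. At step $n$,
Lemma~\ref{lem:live} shows that the pairs $(x,y)\in(U_n\cap X_t)^2$
with $(g_sx,g_{s'}y)\notin K_n$ for all $s,s'\in2^n$ form a nonempty
open subset of $X_t^2$. Since $G_0x$ is dense in $X_t$, one such pair
has the form $(x,\gamma_nx)$ with $\gamma_n\in G_0$. Any small enough
basic neighborhood $U_{n+1}$ of $x$ then works. We always take the
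first suitable pair $(\gamma_n,U_{n+1})$ in a fixed enumeration.
Conditions (a)--(c) involve only the earlier choices, and whether a
basic set meets $X_t$ is a coordinate of $t$. So the choices are Borel
in $t$.

The sets $g_{a|n}\overline{U_n}$ decrease, have vanishing diameters,
and meet the closed set $X_t$. Their common point $e(t,a)$ therefore
lies in $X_t$, and it is Borel in $(t,a)$. If $a$ and $b$ agree from
$n$ on, then $g_{a|n}^{-1}e(t,a)=g_{b|n}^{-1}e(t,b)$. If
$a(n)\ne b(n)$, then (a) and (c) give $(e(t,a),e(t,b))\notin K_n$. When
this happens for infinitely many $n$, the two points are inequivalent.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\tau$ be admissible and let $B\subseteq X$ be invariant and Borel.
There is an admissible $\tau'\supseteq\tau$ in which $B$ is open, such
that each of the sets
\[
 L'\qquad\text{and}\qquad r^{-1}(L)\setminus L'
\]
has a Borel isomorphism onto $L\times\Can$ with first coordinate $r$.
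\end{lemma}
\begin{proof}
The relation $\Delta\times E_0$ reduces to $E_0$: list each bit of the
first variable infinitely often on the even coordinates, and the
second variable on the odd ones. Lemma~\ref{lem:GE} therefore gives a
Borel map $e(t,c,a)\in X_t$ on $L\times\Can\times\Can$ with
\[
 e(t,c,a)\mathrel Ee(t',c',a')\quad\Longleftrightarrow\quad
 t=t',\ c=c',\ a\mathrel{E_0}a'.
\]
For Borel $J\subseteq\Can\times\Can$, the saturation $S(J)$ of
$e(L\times J)$ is Borel by \ref{T:LN}, since each orbit has a countable
preimage under $e$. Let $\bar0$ be the zero sequence. Choose an
admissible $\tau'\supseteq\tau$ in which $B$, $S(\Can\times\{\bar0\})$,
and the sets $S(N\times\Can)$ for clopen $N\subseteq\Can$ are open.
These sets are then unions of $\tau'$-pieces. In particular
$p'(e(t,c,a))$ determines both $t$ and $c$.

The $\tau'$-piece of $e(t,c,\bar0)$ is contained in
\[
 X_t\cap S(\Can\times\{\bar0\})\cap\bigcap_{N\ni c}S(N\times\Can),
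\]
which is a single orbit. Thus $(t,c)\mapsto p'(e(t,c,\bar0))$ is a
Borel injection of $L\times\Can$ into $r^{-1}(L)\setminus L'$.

By Kolmogorov's zero--one law, the $E_0$-invariant map
$a\mapsto p'(e(t,c,a))$ takes one value $\ell(t,c)$ almost everywhere
for the fair coin measure. The coordinates of $\ell(t,c)$ are integrals
of Borel functions, so $\ell$ is Borel. A conull set meets more than
one $E_0$-class, so $\ell(t,c)$ is live. Thus $\ell$ is a Borel
injection of $L\times\Can$ into $L'$.

Both injections send $(t,c)$ into $r^{-1}(t)$. In the other direction,
$t'\mapsto(r(t'),t')$ injects each of the two sets into $L\times\Can$.
The Schr\"oder--Bernstein bijections are Borel by \ref{T:LN}. They are
pieced together from these injections and their inverses, so they
respect the coordinate in $L$.
\end{proof}

\section{The positive solution under CH}\label{sec:CH}

\begin{proof}[Proof of Theorem~\ref{intro:CH}]
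Objects attached to the second action carry a bar. By CH, list the
invariant Borel sets of $X$ and $\bar X$ as
$(B_\alpha)_{\alpha<\omega_1}$ and $(\bar B_\alpha)_{\alpha<\omega_1}$.

Every admissible topology on $X$ has a live point, since otherwise $p$
would show that $E$ is smooth. So Lemma~\ref{lem:product} gives an
admissible $\tau_0$ for which $L_0$ and $T_0\setminus L_0$ are both
uncountable. Obtain $\tau_{\alpha+1}$ by applying that lemma to
$\tau_\alpha$ and $B_\alpha$. At a limit, take the topology generated
by the earlier ones. Define $(\bar\tau_\alpha)$ in the same way.

We construct Borel isomorphisms $\theta_\alpha:T_\alpha\to\bar T_\alpha$
that map $L_\alpha$ onto $\bar L_\alpha$ and commute with the maps $r$
of the two towers. The first exists because any two uncountable
standard Borel spaces are isomorphic. At a successor, $T_{\alpha+1}$
splits into three Borel sets. One lies over the terminal points, and
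$r$ maps it bijectively onto $T_\alpha\setminus L_\alpha$. The other
two are copies of $L_\alpha\times\Can$, one live and one terminal. The
same holds for $\bar T_{\alpha+1}$. Use $\theta_\alpha$ on the first
set and $\theta_\alpha\times\id$ on the other two. At a limit, apply
Lemma~\ref{lem:limit} along a cofinal sequence and take the inverse
limit of the earlier maps.

An orbit $O\subseteq X$ is one of the sets $B_\alpha$, so it is a
terminal piece of $\tau_{\alpha+1}$. The map $\theta_{\alpha+1}$
matches it with a terminal piece of $\bar\tau_{\alpha+1}$, that is,
with an orbit $h(O)\subseteq\bar X$. Since the maps $\theta_\beta$ are
compatible and a single orbit cannot split,
\[
 \theta_\beta(p_\beta(O))=\bar p_\beta(h(O))\qquad(\beta<\omega_1).
\]
These equations determine $h(O)$, and they are symmetric in the two
actions. Hence $h$ is a bijection $X/E\to\bar X/\bar E$. Each
$B_\alpha$ equals $p_{\alpha+1}^{-1}(U)$ for some open $U$, and then
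$h$ carries it to the Borel set
$\bar p_{\alpha+1}^{-1}(\theta_{\alpha+1}(U))$. The same argument
applies to $h^{-1}$.
\end{proof}

\section{The negative solution when CH fails}\label{sec:negative}

\subsection{The diagonal argument}

\begin{theorem}\label{thm:diagonal}
Assume that CH fails. Let $F$ be a Borel orbit relation of a continuous
action of a Polish group on a Polish space $Y$. Let $R$ be a Borel
equivalence relation on $\Can$ such that $(R,F)$ has a measured
obstruction. If $E$ is a Borel equivalence relation on $X$ and
$\Delta\times R\le_B E$, then no injection $X/E\to Y/F$ takes
measurable sets to measurable sets.
\end{theorem}
\begin{proof}
Suppose that $h$ is such an injection. Let $\Par$ be the Polish space
of pairs $t=(f_t,g_t)$ of continuous maps $\Can\to\Can$, with the
uniform topology. Since $\Par$ is Borel isomorphic to $\Can$, there is
a Borel map $j:\Par\times\Can\to X$ with
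\[
 j(t,z)\mathrel Ej(t',z')\quad\Longleftrightarrow\quad
 t=t'\text{ and }z\mathrel Rz'.
\]

\smallskip\noindent\emph{1. Borel lifts along graphs.}
Let $s:\Par\to\Can$ be Borel. The $E$-classes of the points
$j(t,s(t))$ are distinct for distinct $t$. For Borel $B\subseteq\Par$,
the union of those with $t\in B$ is Borel by \ref{T:LN}. Its image
under $h$ is an invariant Borel set $Y_B\subseteq Y$. As $B$ runs
through a countable base, the sets $Y_B$ separate the orbits in
$Y_{\Par}$, so \ref{T:Burgess} gives a Borel transversal $Y^*$ of
$Y_{\Par}$. Send $y\in Y^*$ to the $t$ with $[y]_F=h([j(t,s(t))]_E)$.
This is a bijection onto $\Par$, and it is Borel because the preimage
of $B$ is $Y^*\cap Y_B$. Let $\phi_s:\Par\to Y$ be its Borel inverse.
Since $h$ is injective, for all Borel $s,s'$ and all $t$,
\begin{equation}\label{eq:coherent}
 \phi_s(t)\mathrel F\phi_{s'}(t)\quad\Longleftrightarrow\quad
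 s(t)\mathrel Rs'(t).
\end{equation}

\smallskip\noindent\emph{2. One Borel function lists $\aleph_2$ lifts.}
For $v\in\Can$ put $e_v(t)=f_t(v)$. The space $Y$ is uncountable, so a
Borel isomorphism $Y\cong\Can$ turns Borel maps $\Par\to Y$ into Borel
subsets of $\Par\times\N$. For $1\le\alpha<\omega_1$, a universal
$\boldsymbol\Sigma^0_\alpha$ set \cite[22.3]{Kechris} thus gives a
Borel map $W_\alpha:\Can\times\Par\to Y$, and every Borel map
$\Par\to Y$ equals $W_\alpha(c,\cdot)$ for some $\alpha$ and $c$. As
$2^{\aleph_0}\ge\aleph_2$, one map $W=W_\alpha$ has the property that
\[
 V=\{v\in\Can:\phi_{e_v}=W(c,\cdot)\text{ for some }c\in\Can\}
\]
has cardinality at least $\aleph_2$.

\smallskip\noindent\emph{3. Each parameter selects an error.}
For $t\in\Par$ define $\psi_t:\Can\to Y$ by
\[
 \psi_t(z)=W(g_t(z),t).
\]
The set of triples $(t,z,w)$ such that $(z,w)$ is an error of $\psi_t$
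is Borel. Each of its $t$-sections has positive measure for the
measured obstruction. By \ref{T:unif} there are Borel maps
$z_0,z_1:\Par\to\Can$ such that
\begin{equation}\label{eq:error}
 (z_0(t),z_1(t))\text{ is an error of }\psi_t
 \qquad\text{for every }t\in\Par.
\end{equation}

\smallskip\noindent\emph{4. Some parameter is correct at its selected pair.}
Let $H$ be the set of $(v,c)\in\Can\times\Can$ such that, for all
$t\in\Par$ and $i\in\{0,1\}$,
\[
 f_t(v)=z_i(t)\quad\Longrightarrow\quad
 W(c,t)\mathrel F\phi_{z_i}(t).
\]
This set is coanalytic. If $\phi_{e_v}=W(c,\cdot)$, then $(v,c)\in H$,
by \eqref{eq:coherent} with $s=e_v$ and $s'=z_i$. So the projection of
$H$ contains $V$. Lemma~\ref{lem:perfect} gives continuous maps $u,g$
with $u$ injective and $(u(z),g(z))\in H$ for all $z$. Every nonempty
closed subset of $\Can$ is a retract of $\Can$, so there is a
continuous $f:\Can\to\Can$ with $f\circ u=\id$.

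Take $t=(f,g)$. For $i\in\{0,1\}$ and $z=z_i(t)$, the pair
$(u(z),g(z))$ belongs to $H$, and $f_t(u(z))=z_i(t)$. Therefore
\[
 \psi_t(z_i(t))=W(g(z),t)\mathrel F\phi_{z_i}(t).
\]
Together with \eqref{eq:coherent}, this gives
\[
 \psi_t(z_0(t))\mathrel F\psi_t(z_1(t))
 \ \Longleftrightarrow\ \phi_{z_0}(t)\mathrel F\phi_{z_1}(t)
 \ \Longleftrightarrow\ z_0(t)\mathrel Rz_1(t),
\]
contrary to \eqref{eq:error}.
\end{proof}

\subsection{The equivalence with CH}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
Lemma~\ref{lem:pure} and Theorem~\ref{intro:CH} show that (i) implies
(ii), and (iii) is a special case of (ii). The algebras $\U$ and $A$
are simple, separable and not of type I, so (iii) implies (iv).

Suppose that CH fails. Identify $2^{\F_2}$ with $\Can$. The pair
$(E_\infty,E_A)$ has a measured obstruction by
Proposition~\ref{prop:gap}, and $\Delta\times E_\infty\le_B E_{\U}$ by
Proposition~\ref{prop:fock}. Theorem~\ref{thm:diagonal} and
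Lemma~\ref{lem:pure} give $Q_{\U}\nqiso Q_A$. So (iv) implies (i).
\end{proof}

\section{Further comparisons and remaining questions}\label{sec:further}

Theorem~\ref{thm:diagonal} also applies to two pairs that are shown in
\cite{Lupini} to be isomorphic under CH, but are not separated there
in any model of ZFC. Let $\Z_2$ be the ring of $2$-adic integers, and
let
\[
 B=C(\SL_3(\Z_2))\rtimes_r\SL_3(\Z)
\]
be the crossed product for left translation. By
\cite[Propositions~6.2 and~6.3]{Lupini}, $B$ is simple, exact and not
of type I, and the orbit relation of the translation action is Borel
reducible to $E_B$.

\begin{corollary}
Each of the statements $2^{\F_2}/E_\infty\qiso\Can/E_0$ and
$Q_B\qiso Q_A$ is equivalent to CH.
\end{corollary}
\begin{proof}
Both follow from CH by Theorem~\ref{intro:CH}. Suppose that CH fails.

We have $E_0\le_B E_A$ by Lemmas~\ref{lem:pure} and~\ref{lem:GE}, so a
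measured obstruction for $(E_\infty,E_A)$ is also one for
$(E_\infty,E_0)$. Every countable Borel equivalence relation reduces
to $E_\infty$ \cite[Proposition~1.8]{DJK}; in particular
$\Delta\times E_\infty$ does. Theorem~\ref{thm:diagonal} refutes the
first statement.

For the second, let $R$ be the orbit relation of $\SL_2(\Z)$ on the
Cantor group $\SL_2(\Z_2)$, placed in the upper left corner of
$\SL_3(\Z_2)$. By Selberg's theorem the Cayley graphs of the congruence
quotients of $\SL_2(\Z)$ are expanders \cite[Chapter~4]{Lubotzky}, so
this action has spectral gap for Haar measure. Mycielski's theorem
\cite[19.1]{Kechris} gives a Cantor set $P\subseteq\Z_2^\times$ with
$c'/c\notin\Z$ for distinct $c,c'\in P$. Put
$k_c=\operatorname{diag}(1,c^{-1},c)$. Suppose that
$\gamma lk_c=l'k_{c'}$, where $\gamma\in\SL_3(\Z)$,
$l,l'\in\SL_2(\Z_2)$ and $c,c'\in P$. The lower right entries of
$(l')^{-1}\gamma l=k_{c'}k_c^{-1}$ give $\gamma_{33}=c'/c$. Hence
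$c=c'$ and $\gamma=l'l^{-1}\in\SL_2(\Z)$. So $(c,l)\mapsto lk_c$
reduces $\Delta\times R$ to the translation relation, and
$\Delta\times R\le_B E_B$. Now apply Proposition~\ref{prop:gap} and
Theorem~\ref{thm:diagonal}.
\end{proof}

Kechris \cite[Problem~2.34]{KechrisCBER} asks whether countable Borel
equivalence relations with isomorphic quotient spaces are Borel
bireducible. As Lupini observed, CH gives a negative answer.
Theorem~\ref{thm:diagonal} needs both the factor $\Delta$ and a
measured obstruction, so it leaves the other case open.

\begin{question}
If CH fails, are any two countable Borel equivalence relations with
isomorphic quotient measurable spaces Borel bireducible?
\end{question}

We also do not know whether the $F_\sigma$ hypothesis in
Theorem~\ref{intro:CH} can be weakened to Borelness
\cite[Question~20.2]{Lupini}.

\end{document}
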